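# Compact endomorphisms of Dales–Davie algebras on the interval: the Feinstein–Kamowitz conjecture and the exponent 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feinstein and Kamowitz proved that if φ induces a compact endomorphism of a non-quasianalytic Dales–Davie algebra $D([0,1],M)$, then $|\phi'|<1$ on $(0,1)$. They conjectured that $\|\phi'\|_\infty<1$. We prove their theorem for all non-analytic weights and decide the conjecture for all weights satisfying a mild regularity condition. For $M_n=n!^s$ it is true if and only if $s\ge 3/2$. For $1<s<3/2$ a cubic polynomial is a counterexample. For every $s>1$ we also characterize all endomorphisms and all compact endomorphisms, without assuming that φ is analytic.

## 1. Introduction

Let $I=[0,1]$ and let $\|\cdot\|$ be the supremum norm. A *weight* is a positive sequence with
$$M_0=1,\qquad M_{j+k}\ge\binom{j+k}{j}M_jM_k,\qquad (n!/M_n)^{1/n}\to0 .$$
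The Dales–Davie algebra [2] is the Banach algebra
$$D=\Big\{f\in C^\infty(I):\ \|f\|_D=\sum_{n\ge0}a_n(f)<\infty\Big\},\qquad a_n(f)=\frac{\|f^{(n)}\|}{M_n}.$$
It is *quasianalytic* if no nonzero element is flat at a point. A *symbol* is a function $\phi\in D$ with $\phi(I)\subset I$. Every nonzero endomorphism of $D$ has the form $C_\phi f=f\circ\phi$ for a symbol φ. If $C_\phi$ maps $D$ into $D$ it is automatically continuous, and we then say that $C_\phi$ is *bounded*.

### Previous results

* If φ is analytic and $\|\phi'\|<1$, then $C_\phi$ is compact (Kamowitz [9]).
* If $C_\phi$ is bounded, then $\|\phi'\|\le1$ (Feinstein–Kamowitz [6, Theorem 1.2]). The converse holds for analytic φ when $n^2M_{n-1}/M_n$ is bounded. It fails for $(1+x^2)/2$ when this sequence tends to infinity [6, Theorems 3.1 and 3.2].
* The main theorem of [6], Theorem 1.5, states that if $\sum M_n/M_{n+1}<\infty$ and $C_\phi$ is compact, then $|\phi'|<1$ on $(0,1)$.

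Feinstein and Kamowitz conjectured in [6] that compactness implies $\|\phi'\|<1$. They announced this, without proof, for quadratic φ, and for analytic φ under a growth condition which for $M_n=n!^s$ means $s\ge2$. They proved the analogue on the circle in [7]. Whether analyticity of φ can be dropped from the sufficient conditions is asked in [5], [7] and [1]. I know of no later progress on these questions for the interval.

### New results

**Theorem 1.** *Let $M$ be any weight. If $C_\phi$ is compact, then $|\phi'|<1$ on $(0,1)$. If $D$ is quasianalytic, the same conclusion holds for every bounded $C_\phi$, except for $\phi(x)=x$ and $\phi(x)=1-x$.*

Put
$$m_n=M_n/n!,\qquad \varepsilon_n=m_{n-1}/m_n=nM_{n-1}/M_n .$$
We call the weight

* *convex* if $\varepsilon_n$ is nonincreasing (then $\varepsilon_n\to0$);
* *regular* if $0\le\log(\varepsilon_n/\varepsilon_{n+1})\le C/n$;
* *of Gevrey type* if $c/n\le\log(\varepsilon_n/\varepsilon_{n+1})\le C/n$ with $c>0$.

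For $s>1$ the weight $n!^s$ has $\varepsilon_n=n^{1-s}$ and is of Gevrey type. The choice $\varepsilon_n=1/\log(n+1)$ gives a regular quasianalytic example.

**Theorem 2.**

*(a) Let $M$ be convex. Then $C_\phi$ is compact for every symbol with $\|\phi'\|<1$. If $\liminf n\varepsilon_n^2<\infty$, no other symbol gives a compact endomorphism.*

*(b) Let $M$ be regular with $n\varepsilon_n^2\to\infty$. Then*
$$\phi(x)=\frac1{10}+x-\frac{x^2}4+\frac{x^3}7$$
*induces a compact endomorphism, although $\phi'(0)=1$.*

*Thus, for a regular weight, the conjecture holds if and only if $\liminf n\varepsilon_n^2<\infty$. For $M_n=n!^s$ it holds if and only if $s\ge3/2$.*

Part (b) comes from an exact criterion, which measures how φ distorts a complex neighbourhood of $I$. For $N\in\mathbb N\cup\{\infty\}$ define
$$\phi_{x,N}(z)=\sum_{j=0}^N\frac{\phi^{(j)}(x)}{j!}z^j,\qquad 
\rho(r)=\max_{x\in I,\ |z|\le r}\operatorname{dist}\big(\phi_{x,N}(z),I\big),\qquad 
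Q_n=n\Big(\frac{\rho(\varepsilon_n)}{\varepsilon_n}-1\Big).$$
Here $z$ is complex, $r$ is small and $n$ is large. We consider two settings.

**(G)** $M$ is of Gevrey type, φ is any symbol, and $N\ge3$ is a fixed integer with $\sup n\varepsilon_n^N<\infty$. (Such an $N$ always exists.)

**(A)** $M$ is regular, φ is an analytic symbol, and $N=\infty$.

**Theorem 3.** *In either setting, $C_\phi$ is bounded if and only if $\limsup Q_n<\infty$. It is compact if and only if $Q_n\to-\infty$.*

The compactness criterion can be made explicit. If $|\phi'(x_*)|=1$, we shall see that for small $r$ there is a convergent expansion
$$\max_{|z|\le r}|\operatorname{Im}\phi_{x_*,N}(z)|=r+\kappa_1r^3+\kappa_2r^5+\cdots,\qquad 
\kappa_1=\frac{3\phi''^{\,2}-\phi'\phi'''}{6}(x_*).\tag{1}$$

**Theorem 4.** *In either setting, $C_\phi$ is compact if and only if $|\phi'|<1$ on $(0,1)$ and every endpoint $x_*$ with $|\phi'(x_*)|=1$ satisfies both of the following:*

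1. *$0<\phi(x_*)<1$ and $\phi''(x_*)\ne0$;*
2. *some $\kappa_j$ is nonzero, and for the least such $j$ we have $\kappa_j<0$ and $n\varepsilon_n^{2j}\to\infty$.*

For $M_n=n!^s$ the last condition reads $s<1+\frac1{2j}$.

**Corollary 5.** *Let $M_n=n!^s$ and let φ be any symbol. For $s\ge2$, $C_\phi$ is bounded if and only if $\|\phi'\|\le1$. For $3/2\le s<2$, it is bounded if and only if $\|\phi'\|\le1$ and $\phi''(x_*)=0$ at every endpoint $x_*$ with $|\phi'(x_*)|=1$ and $\phi(x_*)\in\{0,1\}$.*

For weights covered by neither case of Theorem 2, the endpoint question is not decided here.

The proofs use two classical methods: almost analytic extension in the style of Dyn'kin [4], and the saddle-point method in the style of Hayman [8].

## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $M$, φ and fixed parameters, but not on $n,k,t,x$ or $f$. We write $[z^n]$ for the coefficient of $z^n$. The reflection $x\mapsto1-x$ induces an isometric automorphism of $D$, and composing φ with it on either side leaves ρ unchanged. Clearly
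$$\rho(r)=\|\phi'\|r+O(r^2).\tag{2}$$

**Test functions.** Let $g(t)=\sum t^k/M_k$. For $|\omega|=1$ put $\omega^+=\max(0,\operatorname{Re}\omega)$ and
$$E_{t,\omega}(w)=\exp\big(t(\omega w-\omega^+)\big).$$
Then $\|E_{t,\omega}\|=1$ and $\|E_{t,\omega}\|_D=g(t)$. Also
$$\operatorname{dist}(w,I)=\max_{|\omega|=1}\big(\operatorname{Re}(\omega w)-\omega^+\big).$$
The unit vectors $E_{t,\omega}/g(t)$ tend to $0$ uniformly on $I$ as $t\to\infty$. Hence the ratio
$$\|E_{t,\omega}\circ\phi\|_D\,/\,g(t)\tag{3}$$
is bounded if $C_\phi$ is bounded. If $C_\phi$ is compact, it tends to $0$ as $t\to\infty$, uniformly in ω.

**Lemma 6.** *Suppose $a_n(f\circ\phi)\le\sum_k\beta_{nk}a_k(f)$ for all $f\in D$ and $n\ge n_0$, where $\beta_{nk}\ge0$. If the column sums $\sum_n\beta_{nk}$ are bounded, then $C_\phi$ is bounded. If they also tend to $0$, then $C_\phi$ is compact.*

*Proof.* The chain rule handles $n<n_0$, so the first claim is clear. In the second case $\sup_k\sum_{n\ge n_1}\beta_{nk}\to0$ as $n_1\to\infty$. So the tails of the series $\|f\circ\phi\|_D$ are uniformly small on the unit ball, and the Arzelà–Ascoli theorem gives compactness. ∎

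**A majorant.** Let $M$ be convex and let $H(z)=\sum_{j\ge1}\|\phi^{(j)}\|z^{j-1}/j!$, a formal series. For $n\ge k\ge1$ put
$$\pi_k(l)=\frac{m_k}{m_{k+l}}=\varepsilon_{k+1}\cdots\varepsilon_{k+l},\qquad \gamma_{nk}=\pi_k(n-k)\,[z^{n-k}]H^k .$$
Faà di Bruno's formula states that, with $y=\phi(x)$ and $n\ge1$,
$$\frac{(f\circ\phi)^{(n)}(x)}{M_n}=\frac1{m_n}\sum_{k=1}^n\frac{f^{(k)}(y)}{k!}\,[z^n](\phi_{x,n}-y)^k.\tag{4}$$
The $k$-th term, including the factor $1/m_n$, has modulus at most $\gamma_{nk}a_k(f)$.

By convexity, $\pi_i(l+l')\le\pi_i(l)\pi_i(l')$. Moreover $m_j\pi_i(j-1)$ is nonincreasing in $j$ when $i\ge1$, so it is at most $m_2\varepsilon_i$ for $j\ge2$. Since $\|\phi^{(j)}\|/j!=a_j(\phi)m_j$, we obtain
$$\sum_{l\ge0}\pi_i(l)[z^l]H^k\le\Big(\sum_{l\ge0}\pi_i(l)[z^l]H\Big)^k\le\big(\|\phi'\|+C\varepsilon_i\big)^k\qquad(i,k\ge1).\tag{5}$$
Taking $i=k$ and using Lemma 6 proves the first assertion of Theorem 2(a).

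## 3. Interior points: proof of Theorem 1

We use two classical inequalities. Both extend from real to complex functions by taking real parts of unimodular multiples.

* V. A. Markov's coefficient inequality [11] implies $|P^{(k)}(0)|\le n^k\max_{[-1,1]}|P|$ for polynomials of degree at most $n$.
* Kolmogorov's inequality [10] on $\mathbb R$ states that $\|f'\|^n\le K_{n-1}^nK_n^{1-n}\|f\|^{n-1}\|f^{(n)}\|$ for $n\ge2$, where $K_n=\frac4\pi\sum_{j\ge0}\big(\frac{(-1)^j}{2j+1}\big)^{n+1}$. Since $K_n=4/\pi+O(3^{-n})$, the constants $K_{n-1}^nK_n^{1-n}$ are bounded.

The symbols $x$ and $1-x$ give automorphisms, which are not compact. Let φ be any other symbol with $C_\phi$ bounded, and suppose that $|\phi'(x_0)|=1$ for some $x_0\in(0,1)$. We may assume $\phi'(x_0)=1$. It suffices to show that $D$ is not quasianalytic and that $C_\phi$ is not compact.

### $D$ is not quasianalytic

The function $\phi(x)-\phi(x_0)-(x-x_0)$ is a nonzero element of $D$. If it is flat at $x_0$, we are done. Otherwise it equals $\beta(x-x_0)^{q+1}+O(|x-x_0|^{q+2})$ with $\beta\ne0$ and $q\ge1$.

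For large $t$ let $n=n(t)$ maximize $t^n/M_n$, and put $\eta=n/t$. Then $n\to\infty$. For $k\le n$ we have $\binom nkM_k\le M_n/M_{n-k}\le t^k$. Since $n!/(n-k)!\ge(n/e)^k$, this gives
$$m_k\le(e/\eta)^k\qquad(k\le n).\tag{6}$$
Taking $k=n$ shows that $\eta\to0$.

The terms of $g(t)$ with $k\ge t$ sum to at most $\sum e^k/m_k<\infty$. Hence $g(t)\le Ct^{n+1}/M_n$. By boundedness of (3), the function $f=e^{-it\phi}$ satisfies $\|f^{(n)}\|\le Ct^{n+1}$.

Let $\delta=\frac12\min(x_0,1-x_0)$ and $|u-x_0|\le\delta$. The Taylor polynomial of $f$ at $u$ of degree $n-1$ is bounded by $Ct$ on $[u-\eta/e,u+\eta/e]$. Markov's inequality gives $|f^{(k)}(u)|\le Ct(et)^k$ for $k<n$.

On the rectangle $\Omega=[x_0-\delta,x_0+\delta]\times[0,4\eta]$ define
$$G(u+iv)=e^{it(u+iv)}\sum_{k<n}f^{(k)}(u)\frac{(iv)^k}{k!}.$$
Since $\sum_{k<n}(etv)^k/k!\le(2e)^ne^{tv/2}$, we have
$$|G|\le Ct\,e^{2n-tv/2},\qquad |\bar\partial G|=\tfrac12e^{-tv}|f^{(n)}(u)|\frac{v^{n-1}}{(n-1)!}\le Ct^2 .$$
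Subtract from $G$ the Cauchy transform of $1_\Omega\bar\partial G$, which is continuous and $O(t^2)$. After division by $Ct^2$ we obtain a function that is holomorphic inside Ω, bounded by $1$ on the horizontal sides, and bounded by $e^{2n}$ on the vertical sides. By the maximum principle, the logarithm of its modulus is at most the harmonic function
$$4n\cos\Big(\frac{v-2\eta}{2\eta}\Big)\frac{\cosh((u-x_0)/(2\eta))}{\cosh(\delta/(2\eta))}.$$
Therefore
$$|G(u+iv)|\le Ct^2\exp\big(Cne^{-\delta/(2\eta)}\big)\qquad(|u-x_0|\le\eta,\ 0\le v\le4\eta).\tag{7}$$

Now fix $\xi\in\mathbb R$ with $\beta\operatorname{Im}(\xi+i)^{q+1}>0$. Put $r=\eta^2$ and $x=x_0+\xi r$. By (6), the terms of $\phi_{x,n}(z)$ of degree at least $2q+4$ sum to $O(r^{q+2})$ on $|z|\le3r$. So on this disc
$$\phi_{x,n}(z)=\phi(x_0)+(\xi r+z)+\beta(\xi r+z)^{q+1}+O(r^{q+2}).$$
In particular $|\exp(-it\phi_{x,n})|\le e^{Cn\eta}$ there. By Cauchy's estimates, at $z=ir$ this exponential differs from its Taylor polynomial of degree $n-1$ by at most $2\cdot3^{-n}e^{Cn\eta}\le1$. That polynomial is the Taylor polynomial of $f$ at $x$. Hence
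$$|G(x+ir)|\ge\exp(ctr^{q+1})-1 .$$
Comparison with (7) gives
$$ct\eta^{2q+2}\le C\log t+Ct\eta e^{-\delta/(2\eta)} .$$
As $\eta\to0$, the last term can be absorbed, so $\eta^{2q+2}\le Ct^{-1}\log t$.

Thus there is $\alpha<1$ with $n\log t\le t^\alpha$ for all large $t$. It follows that $t^k/M_k\le t^n/M_n\le\exp(t^\alpha)$ for all $k$. Taking $t=k^{1/\alpha}$ gives $M_k\ge e^{-k}k^{k/\alpha}$ for large $k$. So $D$ contains all Gevrey functions of order $s\in(1,1/\alpha)$, and it is not quasianalytic.

### $C_\phi$ is not compact

Take a nonzero real $u\in D$ that is flat somewhere. After reflecting if necessary, there is a point $a$ at which $u$ is flat and there are points $a'>a$, arbitrarily close to $a$, with $u(a')\ne0$. The function $u(a'+x)u(a'-x)$ for $|x|\le a'-a$, extended by zero, is smooth and nonzero on $\mathbb R$ and has finite $D$-norm. Translating and normalizing it gives a real $\chi\in D$ with compact support in $(0,1)$ and $\chi(x_0)=\|\chi\|=1$.

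The function $f=\chi e^{it\phi}$ has $\|f\|=1$ and $|f'(x_0)|=t$. Kolmogorov's inequality gives $\|f^{(n)}\|\ge ct^n$ for all $n$. Hence
$$\|\chi\|_D\,\|e^{it\phi}\|_D\ge\|f\|_D\ge c\,g(t),$$
and the ratio (3) does not tend to $0$. ∎

## 4. The lower bound

**Proposition 7.** *Let $M$ be convex, let $C_\phi$ be bounded with $\|\phi'\|=1$, and let $S\subset\mathbb N$ be infinite. Assume either that φ is analytic and $N=\infty$, or that $N<\infty$ and $\sup_{n\in S}n\varepsilon_n^N<\infty$. Then $Q_n$ is bounded above on $S$. If $C_\phi$ is compact, then $Q_n\to-\infty$ along $S$.*

*Proof.* Let $n\in S$ be large and write $\varepsilon=\varepsilon_n$.

*Step 1: the norm of the test functions.* Put $w_k=m_n\varepsilon^n/(m_k\varepsilon^k)$. Since $w_k/w_{k-1}=\varepsilon_k/\varepsilon$, this sequence is nondecreasing up to $w_n=1$ and nonincreasing afterwards. Let
$$W=\{k:\ |k-n|\le\sqrt n,\ w_k\ge1/n\},\qquad \Sigma=\sum_{k\in W}w_k\ge1 .$$
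Then $\sum_{|k-n|\le\sqrt n}w_k\le2\Sigma$. By monotonicity, $w_k\le2\Sigma/\sqrt n$ whenever $|k-n|>\sqrt n$. For $|k-n|\le\sqrt n$ we use the bound $\tau^k/k!\le e^\tau/\sqrt{2\pi k}$, valid for all $\tau>0$. Together these give, for all $t>0$,
$$m_n\varepsilon^ng(t)=\sum_k\frac{(t\varepsilon)^k}{k!}w_k\le Ce^{t\varepsilon}\frac{\Sigma}{\sqrt n}.\tag{8}$$

*Step 2: a holomorphic substitute for φ.* Let $J=\infty$ if $N=\infty$, and $J=\max W$ otherwise. We claim that for $x\in I$ and $|z|\le\varepsilon$,
$$|\phi_{x,J}''(z)|\le C,\qquad|\phi_{x,J}(z)-\phi_{x,N}(z)|\le C\varepsilon/n.\tag{9}$$
This is clear if $N=\infty$. Otherwise let $L=4N+1$. For $L\le j\le J$ we have $w_j\ge w_L/n$, that is, $m_j\varepsilon^j\le nm_L\varepsilon^L$. Since $n\le C\varepsilon^{-N}$,
$$\sum_{j=L}^Jj^2a_j(\phi)m_j\varepsilon^j\le Cn^3\varepsilon^L\le C\varepsilon^{N+1}.$$
The finitely many terms with $N<j<L$ obey the same bound. This proves (9).

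*Step 3: the saddle point.* Maximize $\operatorname{Re}(\omega\phi_{x,J}(z))-\omega^+$ over $x\in I$, $|\omega|=1$ and $|z|\le\varepsilon$. Let the maximum $\rho^*$ be attained at $(x,\omega,z_0)$. By harmonicity we may take $|z_0|=\varepsilon$. Write $p=\phi_{x,J}$. By (9) and (2),
$$\rho^*=\rho(\varepsilon)+O(\varepsilon/n)=\varepsilon(1+o(1)).$$
Since $\rho^*\le|\phi'(x)|\varepsilon+C\varepsilon^2$, we get $|p'(z_0)|=1+o(1)$. By maximality, $\omega z_0p'(z_0)$ is real and positive. Set
$$t=\frac{n}{\omega z_0p'(z_0)},\qquad U(\zeta)=E_{t,\omega}\big(p(z_0\zeta)\big)=\sum_ku_k\zeta^k .$$
Then $t\varepsilon=n(1+o(1))$ and $|U(1)|=e^{t\rho^*}$. By (9), for $|\theta|\le\pi$,
$$V(\theta):=e^{-in\theta}\frac{U(e^{i\theta})}{U(1)}=\exp\big(n(e^{i\theta}-1-i\theta)+O(n\varepsilon\theta^2)\big).$$
So $|V(\theta)|\le e^{-n\theta^2/10}$, and $V(\sigma/\sqrt n)\to e^{-\sigma^2/2}$ for each real σ. By dominated convergence,
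$$\frac{\sqrt n\,u_k}{U(1)}=\frac1{2\pi}\int_{|\sigma|\le\pi\sqrt n}V\Big(\frac\sigma{\sqrt n}\Big)e^{-i(k-n)\sigma/\sqrt n}\,d\sigma=\frac{e^{-(k-n)^2/(2n)}}{\sqrt{2\pi}}+o(1),$$
uniformly in $k$. Thus $|u_k|\ge ce^{t\rho^*}/\sqrt n$ for $k\in W$.

For $k\le J$ we have $|u_k|=|(E_{t,\omega}\circ\phi)^{(k)}(x)|\,\varepsilon^k/k!$. Hence
$$m_n\varepsilon^n\|E_{t,\omega}\circ\phi\|_D\ge\sum_{k\in W}|u_k|w_k\ge ce^{t\rho^*}\frac{\Sigma}{\sqrt n}.$$
Dividing by (8), we find that the ratio (3) is at least
$$c\,e^{t(\rho^*-\varepsilon)}=c\exp\big((1+o(1))(Q_n+O(1))\big).$$
Since $t\to\infty$, both claims follow. ∎

**End of the proof of Theorem 2(a).** Choose an infinite set $S$ on which $n\varepsilon_n^2$ is bounded, and take $N=3$. If $C_\phi$ is compact, then $\|\phi'\|\le1$ by [6, Theorem 1.2]. If $|\phi'(x)|=1$ for some $x$, then $\rho(r)\ge|\operatorname{Im}\phi_{x,3}(ir)|\ge r-Cr^3$. So $Q_n\ge-Cn\varepsilon_n^2$ is bounded below on $S$, contradicting Proposition 7. ∎

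**Necessity in Theorem 3.** If $C_\phi$ is bounded, then $\|\phi'\|\le1$. If $\|\phi'\|<1$, then $Q_n\to-\infty$ by (2). If $\|\phi'\|=1$, apply Proposition 7 with $S=\mathbb N$. ∎

## 5. A local inequality

The next lemma captures the cancellation in Faà di Bruno's formula. Its exponential factor involves $|\operatorname{Im}h|$ rather than $|h|$.

**Lemma 8.** *For every $B\ge1$ there are $K\ge2e^B$ and $C$, depending only on $B$, with the following property. Let $n\ge4$, $\ell=\lfloor n/2\rfloor$ and $\lambda\ge1/2$. Let $h$ be holomorphic near $\{|z|\le K\}$ and real on the real axis, with*
$$h(0)=0,\qquad\tfrac34\le|h'(0)|\le1,\qquad|h''|\le\frac1{100K}\ \text{ on }|z|\le K,$$
$$|\operatorname{Im}h(z)|\le\lambda|z|\quad\text{for }1/K\le|z|\le K .$$
*Let $f\in C^\infty[-K,K]$ satisfy $f^{(k)}(0)=0$ for $k<\ell$, and put $f_k=\|f^{(k)}\|/k!$. Then*
$$\frac{|(f\circ h)^{(n)}(0)|}{n!}\le\frac{C\lambda^n}{\sqrt n}\sum_{k=\ell}^{2n}e^{-B(k-n)^2/n}f_k .$$

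*Proof.* Put $b=B+2$. Choose $K=2R$ so large that
$$\frac2R\max\big(\sqrt{2R},\,e^b\big)\le\frac{e^{-B}}4.\tag{10}$$
In particular $K\ge2e^b$.

*The inverse map.* On $|z|\le K$ we have $|h'-h'(0)|\le1/100$. So $h$ is injective there, and by Rouché's theorem its inverse ψ is defined near $\Delta=\{|w|\le R\}$. On Δ,
$$|w|/2\le|\psi(w)|\le K,\qquad0.99\le|\psi'|\le1.4,\qquad|\psi''|\le\frac3{100K}.$$
Writing $w=u+iv$, we get $\partial_u^2|\psi|^2=2|\psi'|^2+2\operatorname{Re}(\bar\psi\psi'')\ge1$.

On the chord of Δ at height $v\ne0$, let $|\psi|$ attain its minimum σ at $u_0$. Then $|\psi|^2\ge\sigma^2+(u-u_0)^2/2$, so the integral of $|\psi|^{-n-1}$ along the chord is at most $C\sigma^{-n}/\sqrt n$. We always have $\sigma\ge|v|/2$. If $|v|\ge2/K$, then $\sigma\ge1/K$, and the hypothesis on $\operatorname{Im}h$ gives $|v|\le\lambda\sigma$. Hence
$$\int_{\rm chord}\frac{du}{|\psi(u+iv)|^{n+1}}\le\frac{C}{\sqrt n\,|v|^n}\times\begin{cases}2^n&\text{for all }v\ne0,\\ \lambda^n&\text{for }|v|\ge e^{-b}.\end{cases}\tag{11}$$

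*An almost analytic extension.* Let $r_k=e^{b(n-k)/n}$. For $\ell\le k<2n$ choose smooth functions $0\le\chi_k\le1$ with $\chi_k(v)=1$ for $|v|\le r_{k+1}$, $\chi_k(v)=0$ for $|v|\ge r_k$, and $|v\chi_k'(v)|\le Cn$. Put $\chi_k=1$ for $k<\ell$ and $\chi_{2n}=0$. Define
$$F(u+iv)=\sum_{k<2n}\chi_k(v)f^{(k)}(u)\frac{(iv)^k}{k!}.$$
Then
$$2\bar\partial F=\sum_{k=\ell}^{2n}\frac{f^{(k)}(u)}{k!}\Big[k(iv)^{k-1}(\chi_{k-1}-\chi_k)+i(iv)^k\chi_k'\Big].\tag{12}$$

Let $T$ be the Taylor polynomial of $f$ at $0$ of degree $n$. Near $0$ we have $F(w)=T(w)+O(|w|^{n+1})$. The residue of $T\psi'/\psi^{n+1}$ at $0$ is $[z^n]T(h(z))$. So Stokes' theorem, applied to Δ with a shrinking disc about $0$ removed, gives
$$\frac{(f\circ h)^{(n)}(0)}{n!}=\frac1{2\pi i}\oint_{\partial\Delta}\frac{F\psi'}{\psi^{n+1}}\,dw-\frac1\pi\iint_\Delta\frac{\bar\partial F\,\psi'}{\psi^{n+1}}\,du\,dv .$$

*The area integral.* The $k$-th term of (12) is at most $Cnf_k|v|^{k-1}$ in modulus. We apply (11) in three cases.

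* For $\ell<k<2n$ the term is supported in $r_{k+1}\le|v|\le r_{k-1}$, and
$$n\int_{r_{k+1}}^{r_{k-1}}v^{k-n-1}dv\le Cr_k^{k-n}=Ce^{-b(k-n)^2/n}.$$
* For $k=\ell$ it is supported in $|v|\ge r_{\ell+1}$, and $n\int_{r_{\ell+1}}^\infty v^{\ell-n-1}dv\le Ce^{-b(\ell-n)^2/n}$.
* For $k=2n$ it is supported in $|v|\le r_{2n-1}$, and $2^nn\int_0^{r_{2n-1}}v^{n-1}dv\le C2^ne^{-bn}\le C\lambda^ne^{-Bn}$.

In the first two cases $|v|\ge r_{2n}=e^{-b}$ on the support. So in every case the contribution is at most $C\lambda^nn^{-1/2}e^{-B(k-n)^2/n}f_k$.

*The boundary integral.* By Taylor's theorem, the terms of $F$ with $k<\ell$ have total modulus at most $f_\ell(|u|+|v|)^\ell\le f_\ell(2R)^{n/2}$. For $k\ge\ell$ we have $\chi_k(v)|v|^k\le r_k^k\le e^{bn}$. On $\partial\Delta$ we have $|\psi|\ge R/2$. By (10), the boundary integral is at most $C4^{-n}e^{-Bn}\sum_{k=\ell}^{2n}f_k$. This suffices, because $4^{-n}\le\lambda^n/\sqrt n$ and $|k-n|\le n$. ∎

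## 6. Sufficiency in Theorem 3

Lemma 8 needs room on both sides of $\phi(x)$. The points without such room are handled by the next lemma. Let $\mathcal E$ be the set of endpoints $x_*$ with $|\phi'(x_*)|=1$ and $\phi(x_*)\in\{0,1\}$.

**Lemma 9.** *Let $\|\phi'\|\le1$.*

*(a) There are $\theta\in[3/4,1)$ and $C$ such that, for small $r$, every $x$ with $|\phi'(x)|\ge\theta$ satisfies either $\phi(x)\in[r,1-r]$, or $|x-x_*|\le Cr$ for some $x_*\in\mathcal E$.*

*(b) Assume (G) or (A), that $\limsup Q_n<\infty$, and that $x_*\in\mathcal E$. Then $Q_n\ge0$ for large $n$. Moreover, either φ is affine, or there is an integer $q\ge1$ with $\sup n\varepsilon_n^q<\infty$ such that φ differs from its tangent line at $x_*$ by $O(|x-x_*|^{q+1})$.*

*Proof.* (a) At an interior point where $\phi\in\{0,1\}$ we have $\phi'=0$. So for θ close to $1$, the compact set $\{|\phi'|\ge\theta\}$ meets $\phi^{-1}\{0,1\}$ only in $\mathcal E$. Near $x_*\in\mathcal E$ we have $\min(\phi,1-\phi)\ge|x-x_*|/2$. On the rest of this compact set, $\min(\phi,1-\phi)$ is bounded below by a positive constant.

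(b) By reflection assume $x_*=0$, $\phi(0)=0$ and $\phi'(0)=1$. If $\phi_{0,N}(z)=z$, then $\rho(r)\ge r$. In that case φ is affine in setting (A), and $q=N$ works in setting (G).

Otherwise $\phi_{0,N}(z)=z+\beta z^{q+1}+\cdots$ with $\beta\ne0$. Choose $\alpha\in(\pi/2,3\pi/2)$ with $\beta\cos q\alpha>0$. This is clearly possible for $q\ge2$. For $q=1$, the inequality $\phi'\le1$ forces $\beta<0$, and we take $\alpha=\pi$.

For small $r$ the point $\phi_{0,N}(re^{i\alpha})$ has negative real part, so its distance from $I$ is its modulus. Hence $\rho(r)\ge r+cr^{q+1}$, and $Q_n\ge cn\varepsilon_n^q$. Both claims follow. ∎

Now assume (G) or (A), and that $\limsup Q_n<\infty$. By (2), $\|\phi'\|\le1$. Let $n$ be large, and write $\varepsilon=\varepsilon_n$ and $\ell=\lfloor n/2\rfloor$.

Regularity gives $|\log(\varepsilon_j/\varepsilon)|\le C|j-n|/n$ for $\ell\le j\le2n$. So there is $B\ge1$ with
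$$m_k\varepsilon^k\le e^{(B-1)(k-n)^2/n}\,m_n\varepsilon^n\qquad(\ell\le k\le2n).\tag{13}$$
Let $K$ be given by Lemma 8. In setting (G) we also have
$$\varepsilon_j/\varepsilon_k\ge(k/j)^c\qquad(j\le k).\tag{14}$$

**Step 1: nearby radii.** Put
$$Q_n^*=\sup\{n(\rho(r)/r-1):\ \varepsilon/K\le r\le K\varepsilon\}.$$
We claim that $Q_n^*$ is bounded above, and that $Q_n^*\to-\infty$ if $Q_n\to-\infty$.

In setting (G), given such an $r$, choose $j$ with $\varepsilon_{j+1}<r\le\varepsilon_j$. By (14), $n/C\le j\le Cn$. Since ρ is nondecreasing,
$$\rho(r)/r\le\rho(\varepsilon_j)/\varepsilon_{j+1}\le1+(Q_j+C)/j,$$
and the claim follows.

In setting (A), ρ is a globally subanalytic function on some interval $[0,r_0]$. A globally subanalytic function of one variable either vanishes identically near $0^+$ or is asymptotic to $\kappa r^\nu$ with $\kappa\ne0$ and $\nu\in\mathbb Q$ [3]. Applying this to $\rho(r)/r-1$ proves the claim.

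**Step 2: a holomorphic substitute for φ.** In setting (A) put $\delta=1/4$ and $J=\infty$. In setting (G), use (14) to fix $\delta\in(0,1/4]$ such that $J=\lceil\delta n\rceil$ satisfies $\varepsilon_J\ge2K\varepsilon$ for large $n$. Then $m_j(K\varepsilon)^j$ decreases by a factor of at least $2$ at each step up to $j=J$.

Fix $x\in I$ and put $y=\phi(x)$ and $p=\phi_{x,J}$. In setting (G), the $i$-th derivative of $p-\phi_{x,N}$ is therefore $O(\varepsilon^{N+1-i})$ on $|z|\le K\varepsilon$, for $i=0,1,2$. So in both settings, on this disc,
$$|p-\phi_{x,N}|\le C\varepsilon/n,\qquad|p'-\phi_{x,N}'|\le C/n,\qquad|p''|\le C.\tag{15}$$

For $f\in D$ define
$$A_n(x)=\frac1{m_n}\sum_{k=\ell}^n\frac{f^{(k)}(y)}{k!}[z^n](p-y)^k .$$
The $k$-th term of (4) involves only derivatives of φ of order at most $n-k+1$. So for $k>(1-\delta)n$ it equals the $k$-th term of $A_n(x)$. Hence
$$\frac{|(f\circ\phi)^{(n)}(x)|}{M_n}\le|A_n(x)|+2\sum_{1\le k\le(1-\delta)n}\gamma_{nk}a_k(f).\tag{16}$$

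**Step 3: the last sum in (16).** Its $k$-th column sum is at most $2\Gamma_k$, where
$$\Gamma_k=\sum_{l\ge\delta k}\pi_k(l)[z^l]H^k.$$
Each $\Gamma_k$ is finite by (5). We show that $\Gamma_k\to0$.

In setting (A), $H$ converges near $0$, and $\pi_k(l)\le2^{-\delta k}(2\varepsilon_k)^l$ for $l\ge\delta k$. So, for large $k$,
$$\Gamma_k\le2^{-\delta k}H(2\varepsilon_k)^k\le2^{-\delta k}(1+C\varepsilon_k)^k\to0.$$

In setting (G), let $k\ge2$ and $k'=\lceil k/2\rceil$. We have $\varepsilon_{k+i}/\varepsilon_{k'+i}\le1$ for all $i$, and by (14) this ratio is at most $e^{-c}$ for $1\le i\le k$. So $\pi_k(l)\le e^{-c\delta k}\pi_{k'}(l)$ for $l\ge\delta k$. By (5),
$$\Gamma_k\le e^{-c\delta k}(1+C\varepsilon_{k'})^k\to0.$$

**Step 4: the term $A_n(x)$.** Let $\mu=\max_{|z|\le K\varepsilon}|p'(z)|$. Cauchy's estimate gives $|[z^n](p-y)^k|\le\mu^k(K\varepsilon)^{k-n}$. With (13) and $K\ge2e^B$ this yields
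$$|A_n(x)|\le\sum_{k=\ell}^n\mu^k2^{k-n}a_k(f).\tag{17}$$
By Lemma 9(a) with $r=K\varepsilon$, one of three cases occurs.

*Case 1: $|\phi'(x)|<\theta$.* Then $\mu\le(1+\theta)/2$ for large $n$. So $\mu^k\le e^{-cn}$ in (17).

*Case 2: $|\phi'(x)|\ge\theta$ and $[y-K\varepsilon,y+K\varepsilon]\subset I$.* Let $h(z)=(p(\varepsilon z)-y)/\varepsilon$. By (15), $|h''|\le C\varepsilon$. For $1/K\le|z|\le K$,
$$|\operatorname{Im}h(z)|\le\frac{\rho(\varepsilon|z|)}\varepsilon+\frac Cn\le\lambda_n|z|,\qquad\lambda_n=\max\Big(\frac12,\ 1+\frac{Q_n^*+C}n\Big).$$
Let $\tilde f(u)$ be $f(y+\varepsilon u)$ minus its Taylor polynomial of degree $\ell-1$ at $0$. Then
$$\frac{(\tilde f\circ h)^{(n)}(0)}{n!}=m_n\varepsilon^nA_n(x),\qquad\frac{\|\tilde f^{(k)}\|}{k!}\le m_k\varepsilon^ka_k(f)\quad(k\ge\ell).$$
Lemma 8 and (13) give
$$|A_n(x)|\le\frac{C\lambda_n^n}{\sqrt n}\sum_{k=\ell}^{2n}e^{-(k-n)^2/n}a_k(f).$$
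By Step 1, $\lambda_n^n$ is bounded, and it tends to $0$ if $Q_n\to-\infty$.

*Case 3: $|x-x_*|\le C\varepsilon$ for some $x_*\in\mathcal E$.* If φ is affine, then $\mu=1$. Otherwise take $q$ from Lemma 9(b). For $1\le j\le q+1$, the $j$-th derivative at $x$ of φ minus its tangent line at $x_*$ is $O(\varepsilon^{q+1-j})$. Hence $\phi_{x,N}'(z)=\phi'(x_*)+O(\varepsilon^q)$ on $|z|\le K\varepsilon$. By (15), $\mu\le1+C/n$, so $\mu^k\le C$ in (17). By Lemma 9(b), this case cannot occur if $Q_n\to-\infty$.

**Conclusion.** Uniformly in $x\in I$,
$$|A_n(x)|\le\tau_n\sum_{k=\ell}^{2n}\Big(2^{-|k-n|}+n^{-1/2}e^{-(k-n)^2/n}\Big)a_k(f),$$
where $\tau_n$ is bounded, and $\tau_n\to0$ if $Q_n\to-\infty$. A fixed $k$ occurs only for $k/2\le n\le2k+1$, and the sum of the bracket over these $n$ is bounded independently of $k$. Together with (16), Step 3 and Lemma 6, this proves Theorem 3. ∎

## 7. The explicit criteria

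**Proof of (1).** By reflection assume $\phi'(x_*)=1$, and write $\phi_{x_*,N}(z)=\sum c_jz^j$. The maximum in (1) is attained on $|z|=r$. For $z=re^{i\alpha}$ with $r$ small, put $\xi=\cos\alpha$. Then
$$\frac{|\operatorname{Im}\phi_{x_*,N}(z)|}{r}=\Psi(r,\xi):=\sqrt{1-\xi^2}\,\sum_{j\ge1}c_jr^{j-1}U_{j-1}(\xi),$$
where the $U_j$ are the Chebyshev polynomials of the second kind.

As $r\to0$, $\Psi\to\sqrt{1-\xi^2}$ uniformly, so the maximum in ξ is attained near $0$. Near $(0,0)$ the function Ψ is analytic, satisfies $\Psi(-r,-\xi)=\Psi(r,\xi)$, and has the expansion
$$\Psi=1-\tfrac12\xi^2+2c_2r\xi-c_3r^2+O\big((|r|+|\xi|)^4\big).$$
By the implicit function theorem there is a unique critical point $\xi(r)=2c_2r+O(r^3)$ near $0$, and it is odd and analytic in $r$. So $\Psi(r,\xi(r))=1+(2c_2^2-c_3)r^2+\cdots$ is even and analytic. This is (1). ∎

**Proof of Theorem 4.** Condition 2 is equivalent to
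$$n\sum_{j\ge1}\kappa_j\varepsilon_n^{2j}\to-\infty.\tag{18}$$

*Necessity.* Let $C_\phi$ be compact. Then $|\phi'|<1$ on $(0,1)$ by Theorem 1, and $Q_n\to-\infty$ by Theorem 3. Consider an endpoint with $|\phi'(x_*)|=1$. By reflection assume $x_*=0$ and $\phi'(0)=1$.

Lemma 9(b) gives $0<\phi(0)<1$. Since $\rho(r)$ is at least the left side of (1), (18) holds. In particular $\phi_{0,N}$ is not affine. Let $\beta z^{q+1}$ be its first nonlinear term.

If $q\ge2$, there is $\xi>0$ with $\beta\operatorname{Im}(\xi+i)^{q+1}>0$. Then, for small $r$,
$$\rho(r)\ge\operatorname{Im}\phi_{\xi r,N}(ir)=r+\beta r^{q+1}\operatorname{Im}(\xi+i)^{q+1}+O(r^{q+2})>r .$$
This contradicts $Q_n\to-\infty$. So $q=1$, that is, $\phi''(0)\ne0$.

*Sufficiency.* Normalize an endpoint with $|\phi'(x_*)|=1$ in the same way. Then $\phi''(0)<0$. Let $x$ lie in a small fixed neighbourhood of $0$ in $I$, and let $|z|$ be small. Since $0<\phi(0)<1$, we have $\operatorname{Re}\phi_{x,N}(z)\in I$.

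For nonreal $z$, the quotient
$$\frac{\operatorname{Im}\phi_{x,N}(z)}{\operatorname{Im}z}=\sum_{j=1}^N\frac{\phi^{(j)}(x)}{j!}\,\frac{\operatorname{Im}z^j}{\operatorname{Im}z}$$
is positive, and its $x$-derivative is $\phi''(x)+O(|z|)<0$. Hence
$$\operatorname{dist}(\phi_{x,N}(z),I)\le|\operatorname{Im}\phi_{0,N}(z)|.$$
Outside these neighbourhoods of the endpoints, $|\phi'|$ is bounded by a constant less than $1$. So for some $\theta'<1$ and all small $r$, $\rho(r)$ is at most the maximum of $\theta'r$ and the expressions (1) at these endpoints. By (18), $Q_n\to-\infty$, and Theorem 3 applies. ∎

**Proof of Theorem 2(b).** For the given cubic, $\phi'(x)=1-\frac x2+\frac{3x^2}7$. So $\phi'(0)=1$ and $0<\phi'<1$ on $(0,1]$. Also $\phi(0)=\frac1{10}$ and $\phi(1)=\frac{139}{140}$, so φ is a symbol. At $0$ we have $\phi''(0)=-\frac12$ and
$$\kappa_1=\frac18-\frac17=-\frac1{56}<0 .$$
Theorem 4, in setting (A), shows that $C_\phi$ is compact when $n\varepsilon_n^2\to\infty$. For $M_n=n!^s$ we have $n\varepsilon_n^2=n^{3-2s}$, which gives the threshold $s=3/2$. ∎

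**Proof of Corollary 5.** The condition $\|\phi'\|\le1$ is always necessary, so assume it. If $s\ge2$, then (2) gives $Q_n\le Cn\varepsilon_n\le C$, and Theorem 3 applies.

Let $3/2\le s<2$. Then $n\varepsilon_n\to\infty$. If $C_\phi$ is bounded, Theorem 3 and Lemma 9(b) therefore give $\phi''=0$ on $\mathcal E$.

Conversely, suppose $\phi''=0$ on $\mathcal E$. Since $n\varepsilon_n^2$ is bounded, it suffices to show that $\rho(r)\le r+Cr^3$. Let $z=re^{i\alpha}$ and apply Lemma 9(a) with $2r$ in place of $r$.

* If $|\phi'(x)|<\theta$, then $|\phi_{x,N}(z)-\phi(x)|\le r$ for small $r$.
* If $x$ is within $Cr$ of $\mathcal E$, then $\phi''(x)=O(r)$, so $|\phi_{x,N}(z)-\phi(x)|\le r+Cr^3$.
* If $\phi(x)\in[2r,1-2r]$, then $\operatorname{Re}\phi_{x,N}(z)\in I$, and
$$|\operatorname{Im}\phi_{x,N}(z)|\le r\big(|\sin\alpha|+Cr|\cos\alpha|\big)+Cr^3\le r\sqrt{1+C^2r^2}+Cr^3 .$$

In each case $\operatorname{dist}(\phi_{x,N}(z),I)\le r+Cr^3$. ∎
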